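\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\tK}{\widetilde K}
\newcommand{\pres}[2]{\langle {#1}\mid {#2} \rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}
\title{Virtually special groups of Fibonacci type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chinyere and Williams determined, with two exceptions, which groups of Fibonacci type $G_n(m,k)$ are hyperbolic. We show that all but finitely many of the torsion-free hyperbolic groups $G_n(m,k)$ with $(n,m,k)=1$ are virtually compact special, and hence are large, linear over $\Z$ and residually finite. For the groups in their main theorem it suffices that $n\geq 16$, and for every family other than $H(n,3)$ it suffices that $n\geq 22$. The proof uses a criterion for virtual specialness in terms of tracks in an aspherical 2-complex.
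\end{abstract}

\maketitle

\section{Introduction}

For $n\geq 2$ and $0\leq m,k<n$, the \emph{group of Fibonacci type} $G_n(m,k)$ of \cite{JM,CHR} has the presentation
\[ P_n(m,k)=\pres{x_i\ (i\in\Z_n)}{x_ix_{i+m}=x_{i+k}\ (i\in \Z_n)}. \]
Special cases are the Fibonacci groups $F(2,n)=G_n(1,2)$, the Sieradski groups $S(2,n)=G_n(2,1)$ and the Gilbert--Howie groups $H(n,m)=G_n(m,1)$. We always assume $(n,m,k)=1$, since in general $G_n(m,k)$ is a free product of copies of such a group \cite{BV}. We put $A=k$ and $B=k-m$, and all congruences are mod~$n$.

The main theorem of Chinyere and Williams \cite[Theorem~A]{CW} says that $G_n(m,k)$ is non-elementary hyperbolic when $n\geq 13$ and $k$ has order $3$, $4$ or $5$ in $\Z_n$. Together with \cite{HKM,Chalk,HoW,CWT6}, it identifies all the hyperbolic groups with $n\geq 13$ and shows that the infinite ones are SQ-universal.

We prove a stronger conclusion. A group is \emph{virtually special} if a finite index subgroup is the fundamental group of a compact special cube complex. A non-elementary hyperbolic group with this property is linear over $\Z$, hence residually finite, and its quasiconvex subgroups are separable \cite{HaW}. It is also \emph{large}, meaning that a finite index subgroup maps onto a non-abelian free group \cite{AM}. Hyperbolicity alone does not imply largeness, and a hyperbolic group that is not residually finite has recently been announced \cite{OAI}.

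\begin{maintheorem}\label{thm:A}
Let $n\geq 16$ and $(n,m,k)=1$. If $k=sn/p$ with $(s,p)=1$ and $3\leq p\leq n/4$, then $G_n(m,k)$ is non-elementary hyperbolic and virtually special.
\end{maintheorem}

This covers every group in \cite[Theorem~A]{CW} except those with $n=15$. The next two theorems deal with the rest of the class.

\begin{maintheorem}\label{thm:B}
Let $n\geq 22$, $(n,m,k)=1$, $A\pm 2B\not\equiv 0$ and $B\pm 2A\not\equiv 0$. If $G_n(m,k)$ is non-elementary hyperbolic then it is virtually special.
\end{maintheorem}

\begin{maintheorem}\label{thm:C}
There is an integer $n_0$ such that $H(n,3)$ is virtually special for all $n\geq n_0$.
\end{maintheorem}

In Section~\ref{sec:known} we deduce the following sharpening of the classification in \cite[Corollary~B]{CW}.

\begin{maincorollary}\label{cor:D}
Let $n\geq 22$, $(n,m,k)=1$ and $G=G_n(m,k)$. Then at least one of the following holds:
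\begin{itemize}
\item[(a)] $G$ is finite cyclic;
\item[(b)] $G\cong S(2,n)$ or $G\cong H(n,n/2+2)$, and $G$ is not hyperbolic;
\item[(c)] $G\cong F(2,n)$ with $n$ odd, and $G$ is hyperbolic and has torsion;
\item[(d)] $G\cong H(n,3)$ with $n<n_0$;
\item[(e)] $G$ is non-elementary hyperbolic and virtually special, and so is large, linear over $\Z$ and residually finite.
\end{itemize}
In particular, all but finitely many of the torsion-free hyperbolic groups $G_n(m,k)$ with $(n,m,k)=1$ are virtually special.
\end{maincorollary}

We do not decide whether the groups in (c) are virtually special, and we give no value for $n_0$. Our results say nothing about $H(9,4)$ and $H(9,7)$, the groups left open in \cite{CW}.

Theorems~\ref{thm:A} and~\ref{thm:B} rest on the following general criterion, whose terms are defined in Section~\ref{sec:criterion}.

\begin{maintheorem}\label{thm:E}
Let $K$ be a finite aspherical 2-complex with triangular faces such that $G=\pi_1K$ is hyperbolic. Suppose that each face of the universal cover $\tK$ contains a separating arc of some quasiconvex track. Then $G$ is virtually special.
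\end{maintheorem}

We now describe the closest earlier work known to us. For even $n\geq 8$ the group $F(2,n)$ is the fundamental group of a closed hyperbolic 3-manifold \cite{HKM}, so it is virtually special by Agol's theorem \cite{Agol}. For fixed $m,k$, the shift extensions of the groups $G_n(m,k)$ are quotients of a single free-by-cyclic group. When that group is hyperbolic, the cubulation of Hagen and Wise \cite{HagenWise} and Wise's Malnormal Special Quotient Theorem \cite{Wise21} give virtual specialness, but only for multiples $n$ of an unspecified integer depending on $m,k$. Largeness of particular cyclically presented groups is studied in \cite{Wlarge}, and $H(12,5)$ is shown to be large in \cite{CW}.

Cubulating a 2-complex by tree-like walls goes back to Wise \cite{Wise04}, and Ashcroft \cite{Ashcroft} gave conditions on links that produce convex walls and a proper action. Our tracks need not be convex, and the action we obtain need not be proper. Instead we apply a theorem of Groves and Manning, following the plan of their proof that a single quasi-Fuchsian surface makes a closed hyperbolic 3-manifold group virtually special \cite{GM}. The additional ingredient is a homological argument showing that the vertex stabilisers are free.

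Section~\ref{sec:known} collects background. In Section~\ref{sec:criterion} we prove Theorem~\ref{thm:E}, and in Section~\ref{sec:patterns} we reduce its hypothesis to a finite check in the star graph. Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C} are proved in Sections~\ref{sec:A}, \ref{sec:B} and~\ref{sec:C}.

\section{Background and earlier results}\label{sec:known}

\subsection{The hyperbolic groups $G_n(m,k)$}

\begin{theorem}[{\cite[Corollary~B and Section~2]{CW}}]\label{thm:CW}
Let $n\geq 13$, $(n,m,k)=1$ and $G=G_n(m,k)$. If $2A\equiv 0$, $2B\equiv 0$ or $A\equiv B$, then $G$ is finite cyclic. If $2(A+B)\equiv 0$, then $G$ is isomorphic to $S(2,n)$ or $H(n,n/2+2)$ and is not hyperbolic. In all other cases $G$ is non-elementary hyperbolic.
\end{theorem}

If $A\equiv 2B$ or $B\equiv 2A$ then $G\cong F(2,n)$, and if $A\equiv -2B$ or $B\equiv -2A$ then $G\cong H(n,3)$ \cite[Section~2]{CW}. For $n\geq 22$ the group $F(2,n)$ is virtually special when $n$ is even, as noted above, and it has an element of order 2 when $n$ is odd \cite[Proposition~3.1]{BV}. Thus Corollary~\ref{cor:D} follows from Theorems~\ref{thm:B}, \ref{thm:C} and~\ref{thm:CW}.

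Inverting the generators gives $G_n(m,k)\cong G_n(-m,k-m)$, so we are free to interchange $A$ and $B$. Let $p,q$ be the orders of $A,B$ in $\Z_n$. Since $A,B$ generate $\Z_n$, we have $n=\mathrm{lcm}(p,q)$, and the lattice
\[ \Lambda=\{(a,b)\in\Z^2 : aA\equiv bB\} \]
has index $n$ in $\Z^2$.

\subsection{The star graph}

Let $K$ be the presentation complex of $P_n(m,k)$. We say that the sides $x_i$, $x_{i+m}$, $x_{i+k}$ of the $i$th face are in \emph{positions} $1,2,3$. Each edge of $K$ occurs once in each position.

The \emph{star graph} $\Gamma$ is the link of the vertex of $K$. Its vertices are the ends of edges of $K$ and its edges are the corners of faces, so the three edges at any vertex of $\Gamma$ are distinguished by their positions. For $(a,b)\in\Z^2/\Lambda$ put $j=bB-aA$. Let $e(a,b)$ be the terminal end of $x_j$, and let $s(a,b)$ be the initial end of $x_{j+m}$. The edges of $\Gamma$, labelled $X,Y,Z$ as in \cite{CW}, are then as follows.
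\[
\begin{array}{c|cc|cc}
\text{label}&\text{from}&\text{position}&\text{to}&\text{position}\\\hline
X&e(a,b)&1&s(a,b)&2\\
Y&e(a,b)&2&e(a,b+1)&3\\
Z&s(a,b)&3&s(a+1,b)&1
\end{array}
\]
Traversed backwards, these edges are read as $X$, $Y^{-1}$, $Z^{-1}$. The \emph{shifts} are the $n$ automorphisms of $\Gamma$ that translate $(a,b)$. A \emph{cycle} is a non-trivial, cyclically reduced closed edge path, not necessarily simple. The description of $\Gamma$ immediately gives the following (compare \cite[Theorem~10]{HoW}).

\begin{lemma}\label{lem:cycles}
Up to cyclic permutation, the label of a cycle in $\Gamma$ is one of:
\begin{itemize}
\item[(a)] $Z^a$ with $p\mid a$, or $Y^b$ with $q\mid b$;
\item[(b)] $XZ^aXY^b$ with $ab\neq 0$ and $(a,b)\in\Lambda$;
\item[(c)] $\prod_{i=1}^l XZ^{a_i}XY^{b_i}$ with $l\geq 2$, all $a_ib_i\neq 0$, and $\sum_i (a_i,b_i)\in\Lambda$.
\end{itemize}
\end{lemma}

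\subsection{Actions on cube complexes}

\begin{theorem}[{\cite[Theorems~A and~D]{GM}}]\label{thm:GM}
Let a hyperbolic group $G$ act cocompactly on a CAT(0) cube complex with quasiconvex hyperplane stabilisers. Then the cell stabilisers are quasiconvex. If they are virtually special, then so is $G$.
\end{theorem}

For proper actions this is Agol's theorem \cite{Agol}. The next two results are needed only for Theorem~\ref{thm:C}.

\begin{theorem}[{\cite[Theorem~1.4]{BW}}]\label{thm:BW}
Let $G$ be hyperbolic and let $\mathcal H$ be a family of quasiconvex codimension-1 subgroups. Suppose that any two distinct points of $\partial G$ lie in $H$-distinct components of $\partial G\setminus\partial H$ for some $H\in\mathcal H$. Then $G$ acts properly and cocompactly on a CAT(0) cube complex whose hyperplane stabilisers are commensurable with conjugates of members of $\mathcal H$.
\end{theorem}

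\begin{theorem}[{\cite[Theorem~3.5]{FW}, for one relator}]\label{thm:FW}
Let $Q\to C$ be a local isometry of compact non-positively curved cube complexes, where $Q$ has systole $l$ and deformation retracts to a closed combinatorial geodesic. Suppose that
\begin{itemize}
\item[(a)] in $\widetilde C$, the intersection of $\widetilde Q$ with any other translate of $\widetilde Q$, or with the carrier of a hyperplane disjoint from $\widetilde Q$, has diameter less than $l/20$;
\item[(b)] each hyperplane of $Q$ has contractible complement and an embedded carrier of diameter less than $l/20$.
\end{itemize}
Then $\pi_1C/\langle\!\langle\pi_1Q\rangle\!\rangle$ acts properly and cocompactly on a CAT(0) cube complex.
\end{theorem}

\section{The proof of Theorem~\ref{thm:E}}\label{sec:criterion}

In this section $K$ and $G$ are as in Theorem~\ref{thm:E}. A \emph{track} \cite{Dun85} is a connected graph $T$, properly embedded in $\tK$, of the following form. Its vertices are interior points of edges of $\tK$. Its edges, called \emph{arcs}, run across faces between different sides. At each vertex of $T$, exactly one arc enters each incident face. Since $\tK$ is simply connected, $\tK\setminus T$ has two components, the \emph{sides} of $T$, and every arc is adjacent to both.

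We call $T$ \emph{quasiconvex} if its stabiliser is quasiconvex in $G$ and acts cocompactly on $T$. An arc is \emph{separating} if deleting its interior disconnects $T$.

Chains below have coefficients in $\F$ and may have infinite support. Their boundaries are defined because $\tK$ is locally finite.

\begin{lemma}\label{lem:exists}
If $V\leq G$ is finitely presented and not free, then $\tK$ carries a non-zero 2-cycle supported on finitely many $V$-orbits of faces.
\end{lemma}

\begin{proof}
As $\tK$ is contractible, $V$ is torsion-free and has cohomological dimension at most 2. Being finitely presented, it is of type $FP$. A torsion-free group of cohomological dimension at most 1 over $\F$ is free \cite{Dun79}. So $V$ has dimension 2 over $\F$, and therefore $H^2(V;\F V)\neq 0$ (see \cite[VIII.6]{Brown}).

Write $*$ for the $\F$-dual. For a finitely generated projective module $P$ and any module $J$ there is a natural isomorphism $J^*\otimes_VP\cong\mathrm{Hom}_V(P,J)^*$. Hence
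\[ H_2(V;(\F V)^*)\cong H^2(V;\F V)^*\neq 0 .\]
Now compute the left side from the free resolution given by the cellular chain complex of $\tK$. The module $(\F V)^*$ consists of all functions $V\to\F$, so the resulting complex consists of the chains supported on finitely many $V$-orbits of cells. It therefore contains a non-zero 2-cycle.
\end{proof}

\begin{lemma}\label{lem:deep}
Let $T$ be a quasiconvex track, and let $z$ be a 2-cycle one of whose faces contains a separating arc $\sigma$ of $T$. Then the support of $z$ has points arbitrarily far from $T$ on both sides of $T$.
\end{lemma}

\begin{proof}
Subdivide $\tK$ along $T$, and let $z'$ be the part of $z$ on one side. Then $\partial z'$ is the sum of the arcs of $T$ that lie in faces of $z$. Suppose that $z'$ lies in a bounded neighbourhood of $T$.

For each vertex $u$ of the subdivision choose a nearest vertex of $T$. Let $h(u)\in\F$ record which of the two components of $T\setminus\mathrm{int}\,\sigma$ contains the chosen vertex. By cocompactness, points of $T$ at bounded distance in $\tK$ are at bounded distance in $T$. It follows that the edges in the support of $z'$ on which the coboundary $\delta h$ is non-zero lie within a bounded distance of $\sigma$, and so are finite in number.

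We may therefore evaluate $\delta h$ on $\partial z'$ one 2-cell at a time, and the result is $0$. But $\sigma$ occurs in $\partial z'$ and is the only arc of $T$ on which $\delta h$ is non-zero, so the result is $1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Choose a set $\mathcal T$ consisting of finitely many $G$-orbits of quasiconvex tracks, such that each face contains a separating arc of a member of $\mathcal T$. Let $\mathcal T'$ consist of those $T\in\mathcal T$ for which neither side lies in a bounded neighbourhood of $T$.

Fix a vertex $x$ of $\tK$, and let $C$ be Sageev's CAT(0) cube complex dual to $\mathcal T'$ (a point if $\mathcal T'$ is empty). Each vertex of $C$ selects a side $U_T$ of every $T\in\mathcal T'$, and $x\in U_T$ for all but finitely many $T$. The hyperplane stabilisers are the stabilisers of the tracks, and the action is cocompact \cite[Theorem~3.1]{Sageev}.

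Let $V$ be the stabiliser of a vertex $(U_T)$ of $C$. By Theorem~\ref{thm:GM} it is quasiconvex, hence finitely presented. There is $r$ such that $d(x,U_T)\leq r$ for all $T\in\mathcal T'$. Since $V$ permutes the selected sides,
\begin{equation}\label{eq:near}
d(gx,U_T)\leq r\qquad (g\in V,\ T\in\mathcal T').
\end{equation}
Suppose that $V$ is not free. By Lemma~\ref{lem:exists} there is a non-zero 2-cycle within a bounded distance of $Vx$. One of its faces contains a separating arc of some $T\in\mathcal T$. By Lemma~\ref{lem:deep}, $Vx$ has points arbitrarily far from $T$ on both sides. Then $T\in\mathcal T'$, and \eqref{eq:near} fails.

So all vertex stabilisers are free of finite rank. The cell stabilisers are therefore finitely generated and virtually free, and Theorem~\ref{thm:GM} shows that $G$ is virtually special.
\end{proof}

\section{Tracks from the star graph}\label{sec:patterns}

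From here until the end of Section~\ref{sec:B}, $K$ is the presentation complex of $P_n(m,k)$ and $G=G_n(m,k)$.

A \emph{run} is a subgraph $R$ of $\Gamma$ that is an embedded path or circuit with at least one edge. The \emph{type} of a vertex of $R$ is the set of positions of the edges of $R$ at that vertex. We abbreviate, for example, an $s$-vertex of type $\{1,3\}$ to $s^{13}$.

\begin{defn}
A \emph{pattern} is a finite family of runs, with repetitions allowed, that includes all shifts of some path and has the following property. For each edge $x_j$ of $K$ and each type $I$, the number of runs containing the initial end of $x_j$ with type $I$ equals the number containing its terminal end with type $\{1,2,3\}\setminus I$.
\end{defn}

Given a run $R$, form $R^+$ by attaching, at each vertex, one pendant edge for each unused position. There is a natural immersion $R^+\to\Gamma$. A leaf of $R^+$ is of \emph{kind} $s_i$ (or $e_i$) if it is an $s$-vertex (or $e$-vertex) at which the pendant edge has position $i$.

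An \emph{inner path} is an embedded path in $R^+$ between distinct leaves. An \emph{exterior path} is a non-trivial reduced path in $\Gamma$ between distinct leaves of $R^+$ that does not use the pendant edge at either end. An exterior path and an inner path between the same leaves together form a cycle.

Assign positive angles $\xi,\eta,\zeta$ with sum $\pi$ to the corners $X,Y,Z$, and regard these as edge lengths in $\Gamma$. Also choose \emph{weights} $w_{ij}\in(-\pi/2,\pi/2)$ for distinct $i,j\in\{1,2,3\}$. If an exterior path has position $j$ at one of its ends, we give that end the weight $w_{ij}$ if the leaf has kind $s_i$, and $-w_{ij}$ if it has kind $e_i$.

\begin{prop}\label{prop:pattern}
Suppose that $G$ is hyperbolic and that every cycle in $\Gamma$ has length at least $2\pi$. Suppose there is a pattern such that each $R^+$ embeds in $\Gamma$ and each exterior path $\gamma$ satisfies
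\begin{equation}\label{eq:ext}
\mathrm{length}(\gamma)\geq \pi+(\text{sum of the weights of the ends of }\gamma).
\end{equation}
If \eqref{eq:ext} is always strict, or if $\xi=\eta=\zeta=\pi/3$, then $G$ is virtually special.
\end{prop}

\begin{proof}
The complex $K$ is aspherical by the weight test \cite{Gersten}. We construct the tracks needed for Theorem~\ref{thm:E}.

\emph{Step 1: the construction.} For each $j$, match the vertices of runs at the initial end of $x_j$ bijectively with those at its terminal end, so that matched vertices have complementary types. Each edge of a run is a corner of a face of $K$; take a copy of that face. Call the two sides at the corner \emph{rungs}, and call the third side a \emph{rail}. Each matched pair of vertices determines three rungs lying over the same edge of $K$, one in each position. Identify these three.

The result is a finite complex mapping to $K$. It has one vertex for each run $R$ of the pattern. The link of that vertex is $R^+$, whose leaves are the ends of rails. Each rail lies in just one triangle, so its ends have kinds $s_i$ and $e_i$ for the same $i$.

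Let $M$ be the universal cover of a component of this complex, and lift the map to an immersion $M\to\tK$. Let $T\subset M$ be the graph obtained by joining the midpoints of the two rungs of each triangle. Collapsing each triangle from its rail retracts $M$ onto the union of the rungs, which is therefore a tree. Thus $T$ is a tree of copies of runs, with adjacent copies sharing a single point. In particular, $T$ is connected, and every arc coming from a run that is a path is separating.

\emph{Step 2: a curvature estimate.} Let $u,u'$ be vertices of $M$, and let $\beta$ be a geodesic edge path between their images in $\tK$. Choose an edge path $\alpha$ in $M$ from $u$ to $u'$ and a van Kampen diagram $D$ with boundary $\alpha\beta^{-1}$, minimising first the area of $D$ and then $|\alpha|$. Then $D$ is reduced and $\alpha$ does not backtrack.

A face of $D$ along an edge of $\alpha$ cannot lift to $M$ along that edge, for otherwise we could push $\alpha$ across it. Hence any edge of $\alpha$ that borders a face of $D$ is a rail, and its position in that face differs from its position in its own triangle.

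Let $\epsilon_1,\ldots,\epsilon_l$ be consecutive edges of $\alpha$ on the boundary of a maximal disc $D'$ of $D$. The corners of $D'$ between $\epsilon_i$ and $\epsilon_{i+1}$ form an exterior path. Let $\psi_i$ be the weight at the first end of $\epsilon_i$ determined by the adjacent face of $D'$. The weight at its other end is then $-\psi_i$. Define the curvature at a boundary point to be $\pi$ minus the interior angle. By \eqref{eq:ext}, the curvature between $\epsilon_i$ and $\epsilon_{i+1}$ is at most $\psi_i-\psi_{i+1}$. So for $i\leq j$,
\begin{equation}\label{eq:turn}
\text{the total curvature between $\epsilon_i$ and $\epsilon_j$ is at most }\psi_i-\psi_j<\pi .
\end{equation}
The faces of $D'$ have curvature zero, and its interior vertices have non-positive curvature.

\emph{Step 3: $M$ embeds.} If not, choose distinct vertices $u,u'$ with the same image, minimising $(\mathrm{Area}(D),|\alpha|)$ over all such pairs. Suppose that a proper non-trivial subpath of $\alpha$ were closed in $D$. If its ends were distinct in $M$, it would give a smaller example, and otherwise deleting it would do so. Also $D$ is not a single edge, since $M\to\tK$ is an immersion. So $D$ is a disc. Its base point has curvature at most $\pi$, so by \eqref{eq:turn} its total curvature is less than $2\pi$. This contradicts the Gauss--Bonnet theorem.

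\emph{Step 4: the embedding is quasi-isometric.} Return to arbitrary $u,u'$. By Step~3 and minimality, $\alpha$ is embedded in $D$, as is $\beta$. Thus $D$ consists of arcs common to $\alpha$ and $\beta$, and of discs $D'$ each bounded by a subpath $\alpha'$ of $\alpha$ and a subpath $\beta'$ of $\beta$. It suffices to bound $|\alpha'|/|\beta'|$ uniformly.

Suppose first that \eqref{eq:ext} is always strict. There are finitely many paths of bounded length, so it holds with a uniform margin $\varepsilon>0$. Gauss--Bonnet gives
\[2\pi\leq\pi(|\beta'|+1)+\pi-\varepsilon(|\alpha'|-1),\]
and so $|\alpha'|\leq 1+\pi|\beta'|/\varepsilon$.

Suppose instead that all angles equal $\pi/3$. Making the faces unit equilateral triangles turns $D'$ into a CAT(0) disc. From any interior point of $\epsilon_i$, draw a geodesic at angle $\pi/2+\psi_i$ to the forward direction of $\epsilon_i$, and continue it until it reaches $\partial D'$.

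If it ended on an edge $\epsilon_j$ of $\alpha'$, then by \eqref{eq:turn} it would cut off a disc of total curvature at most $3\pi/2+|\psi_j|<2\pi$. So it ends on $\beta'$. If two such geodesics met, starting from distinct points of $\epsilon_i$ and $\epsilon_j$ with $i\leq j$, then up to their first meeting point they would cut off a disc of total curvature less than
\[(\pi/2-\psi_i)+(\psi_i-\psi_j)+(\pi/2+\psi_j)+\pi=2\pi .\]
So these geodesics are disjoint.

There is $c>0$, depending only on the weights, such that from each $\epsilon_i$ we can draw two of these geodesics with a common perpendicular of length $c$ inside the adjacent face. By convexity of the metric, the distance between the two geodesics is $c$. Their endpoints therefore bound a subarc of $\beta'$ of length at least $c$. The subarcs for different $i$ are disjoint, so $c|\alpha'|\leq|\beta'|$.

In either case the image of $T$ is a quasiconvex track. The pattern includes all shifts of a path, so each face of $\tK$ contains a separating arc of a translate of one of these tracks. Theorem~\ref{thm:E} now applies.
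\end{proof}

\section{The proof of Theorem~\ref{thm:A}}\label{sec:A}

Put $N=n/p\geq 4$. Since $B$ generates $\Z_n/\langle A\rangle\cong\Z_N$,
\begin{equation}\label{eq:N}
(a,b)\in\Lambda\quad\text{implies}\quad N\mid b .
\end{equation}
In particular $N\mid q$, and neither $(1,1)$ nor $(2,-2)$ lies in $\Lambda$. So $G$ is non-elementary hyperbolic by Theorem~\ref{thm:CW}.

If $p=3$, then $n=\mathrm{lcm}(3,q)\geq 16$ gives $N\geq 6$ and $q\geq 7$. If $p\geq 4$ and $q\leq 5$, then $q=N$ and $(p,q)=1$. In that case either $\{p,q\}=\{4,5\}$, or interchanging $A$ and $B$ preserves the hypotheses and makes $q\geq 6$. So there are three cases, for which we choose the following angles and weights (in degrees).
\[
\begin{array}{ll|c|cccc}
&&(\xi,\eta,\zeta)&w_{12}=w_{13}&w_{21}&w_{23}&w_{31}=w_{32}\\\hline
\text{(i)}&p=3,\ N\geq 6,\ q\geq 7&(5,55,120)&-28&30&30&-34\\
\text{(ii)}&p\geq 4,\ N\geq 4,\ q\geq 6&(18,72,90)&-18&18&18&-18\\
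\text{(iii)}&p=4,\ N=q=5&(18,72,90)&-30&0&40&0
\end{array}
\]
Each of $p\zeta$, $q\eta$, $2\xi+N\eta+\zeta$ and $4\xi+2\eta+2\zeta$ is at least $360$. By Lemma~\ref{lem:cycles} and \eqref{eq:N}, so is the length of every cycle.

Let $\mathcal P_1$ consist of the $N$ circuits labelled $Z^p$, together with all shifts of the path $s(0,0),e(0,0),e(0,-1)$. The circuits contain each $s$-vertex once, as $s^{13}$, and the vertices of the path are $s^2,e^{13},e^2$. So $\mathcal P_1$ is a pattern. The leaves for a circuit all have kind $e_1$. The leaves for the path, named by their kinds, are
\[ s_1=s(1,0),\quad s_2=s(0,-1),\quad s_3=s(-1,0),\quad e_2=e(0,-2),\quad e_3=e(0,1).\]
Since $p\geq 3$ and $N\geq 4$, each $R^+$ embeds.

To bound the length of an exterior path, complete it to a cycle with the inner path, apply Lemma~\ref{lem:cycles} and \eqref{eq:N}, and subtract the inner path. Table~\ref{tab:A} gives one bound for each form of cycle that can contain the inner path. Its last three columns compare the least of these bounds with the greatest value of the right side of \eqref{eq:ext}.

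\begin{table}[ht]
\centering\footnotesize\setlength{\tabcolsep}{3pt}
\begin{tabular}{|l|l|l|c|c|c|}\hline
Leaves&Inner path&Lower bounds&(i)&(ii)&(iii)\\\hline
$s_3,s_1$&$Z^2$&$(p-2)\zeta$, \ $2\xi+N\eta$,&$120>118$&$180>144$&$180>150$\\
&&$4\xi+2\eta+\zeta$&&&\\\hline
$s_1,s_2$&$Z^{-1}XY^{-1}X$&$2\xi+\eta+\zeta$&$185>182$&$198>180$&$198>190$\\\hline
$s_3,s_2$&$ZXY^{-1}X$&$2\xi+\eta+\zeta$&$185>176$&$198>180$&$*$\\\hline
$s_1$ or $s_3$, $e_3$&$Z^{\mp1}XY$&$\xi+(N-1)\eta$, \ $3\xi+\eta+\zeta$&$190>186$&$216>180$&$216>180$\\\hline
$s_1$ or $s_3$, $e_2$&$Z^{\mp1}XY^{-2}$&$\xi+(N-2)\eta$, \ $3\xi+\eta+\zeta$&$190>122$&$162>144$&$216>180$\\\hline
$e_3,e_2$&$Y^{-3}$&$(q-3)\eta$, \ $2\xi+(N-3)\eta+\zeta$,&$220>184$&$198>180$&$*$\\
&&$4\xi+\eta+2\zeta$&&&\\\hline
$e_3,s_2$&$Y^{-2}X$&$\xi+(N-2)\eta+\zeta$, \ $3\xi+\eta+2\zeta$&$310>244$&$252>216$&$306>220$\\\hline
$s_2,e_2$&$XY^{-1}$&$\xi+(N-1)\eta+\zeta$, \ $3\xi+\eta+2\zeta$&$310>180$&$306>180$&$306>220$\\\hline
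$e_1,e_1$&$XZ^jX$&$N\eta$, \ $2\xi+2\eta+\zeta$&$240>236$&$270>216$&$270>240$\\\hline
\end{tabular}
\caption{Exterior paths for the pattern $\mathcal P_1$.}\label{tab:A}
\end{table}

It remains to treat the two starred entries, where the positions matter.

Consider an exterior path from $s_2$ to $s_3$. If it starts in position 1, the required inequality is $198>180$. If it starts in position 3, its first letter is $Z$. The resulting cycle cannot be $ZXY^{-1}XZXY^{\pm1}X$, because neither $(2,0)$ nor $(2,-2)$ lies in $\Lambda$. So the cycle has at least one further letter $Y^{\pm1}$ or $Z^{\pm1}$, and the exterior path has length at least $270>220$.

Now consider an exterior path from $e_2$ to $e_3$. If it has no letter $X$, it starts with $Y^{-1}$, in position 3, and has length at least $144>140$. Otherwise the remaining two bounds show that it has length at least $270>180$.

Thus \eqref{eq:ext} is always strict, and $G$ is virtually special by Proposition~\ref{prop:pattern}.\qed

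\section{The proof of Theorem~\ref{thm:B}}\label{sec:B}

By Theorem~\ref{thm:CW} we have $p,q\geq 3$. If either is at most 6 then, as it divides $n\geq 22$, it is at most $n/4$, and Theorem~\ref{thm:A} applies. So assume $p,q\geq 7$.

Call $|a|+|b|$ the \emph{norm} of $(a,b)$. By Theorem~\ref{thm:CW} and the hypotheses, $\Lambda$ contains no non-zero vector of norm at most 3, and $(2,-2)\notin\Lambda$. Hence every cycle has at least six edges. We take $\xi=\eta=\zeta=\pi/3$ and measure lengths and weights in units of $\pi/3$.

Suppose that $\Lambda$ contains a non-zero vector $v$ of norm at most 5. After changing its sign and interchanging $A$ and $B$ if necessary,
\[ v\in\{(1,\pm3),\ (1,\pm4),\ (2,2),\ (2,\pm3)\}.\]
Let $v'\in\Lambda$ be non-zero of norm at most 6. Both of its coordinates are non-zero, so $|\det(v,v')|\leq 21$. As $n$ divides this determinant, it is zero. It follows that $v'=\pm v$, using $(1,1)\notin\Lambda$ when $v=(2,2)$. So, up to inversion, any cycle of length at most 8 has one of the labels
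\begin{equation}\label{eq:short}
Z^7,\ Z^8,\ Y^7,\ Y^8,\quad XZ^aXY^b\ \ ((a,b)=v),\quad XZ^{\pm1}XY^{\pm1}XZ^{\pm1}XY^{\pm1}.
\end{equation}
If there is no such $v$, then any cycle of length at most 7 has label $Z^{\pm7}$ or $Y^{\pm7}$.

\subsection{The cases other than $v=(2,3)$}

Let $\mathcal P_2$ consist of all shifts of the path $s(-1,0),s(0,0),e(0,0),e(0,1)$, which has label $ZXY$. Its vertices are $s^3,s^{12},e^{12},e^3$, so $\mathcal P_2$ is a pattern. The tree $R^+$ has diameter 5 and therefore embeds. Its leaves are
\begin{gather*}
s_1=s(1,0),\quad s_2=s(0,1),\quad s_3=s(-2,0),\\
e_1=e(-1,0),\quad e_2=e(0,-1),\quad e_3=e(0,2).
\end{gather*}
Up to inversion, the inner paths of length at least 3 are
\begin{gather*}
Z^3,\quad XZ^2,\quad YXZ,\quad Y^2X,\quad Y^3;\\
Z^2XY^{-1},\quad XZXY^{-1},\quad Z^{-1}XYX,\quad Z^{-1}XY^2;\\
Z^2XYX,\quad Z^2XY^2,\quad XZXYX,\quad XZXY^2 .
\end{gather*}

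Suppose first that there is no $v$, or that $v=(1,-4)$ or $(2,-3)$. Take all weights to be zero. Every cycle has length at least 7, so an exterior path of length at most 2 would form a 7-cycle with an inner path of length 5. Each such inner path contains $ZXY$, but no 7-cycle does. So \eqref{eq:ext} holds.

For the other four values of $v$ we use the weights in Table~\ref{tab:B}. An exterior path of length at most 3 is the complement of an inner path in one of the cycles \eqref{eq:short}. Comparing the two lists gives the paths in the table, and each of them satisfies \eqref{eq:ext}.

\begin{table}[ht]
\centering\small\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|ll|}\hline
$v$&Non-zero weights&\multicolumn{2}{l|}{Exterior paths (sum of the weights of the ends)}\\\hline
all four&&$e_1\xrightarrow{YXZ}s_2$ \ $(0)$&\\\hline
$(1,3)$&$w_{13}=w_{32}=1$&$e_3\xrightarrow{Y}e_1$ \ $(-2)$&$e_2\xrightarrow{Y^{-2}X}s_1$ \ $(0)$\\
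&&$e_3\xrightarrow{XZX}e_2$ \ $(0)$&$e_2\xrightarrow{Y^{-1}XZ^{-1}}s_2$ \ $(0)$\\\hline
$(1,4)$&$w_{13}=w_{32}=1$&$e_3\xrightarrow{Y^2}e_1$ \ $(-2)$&\\\hline
$(1,-3)$&$w_{23}=w_{32}=1$&$e_2\xrightarrow{Y^{-2}}e_1$ \ $(-1)$&$e_3\xrightarrow{YX}s_1$ \ $(-1)$\\
&&$e_3\xrightarrow{XZ^{-1}X}e_2$ \ $(0)$&$e_2\xrightarrow{Y^{-1}XZ}s_2$ \ $(-1)$\\\hline
$(2,2)$&$w_{31}=1$, $w_{32}=-1$&$e_3\xrightarrow{X}s_3$ \ $(-2)$&\\
&&$e_1\xrightarrow{Y^{-2}X}s_1$ \ $(0)$&$e_2\xrightarrow{Y^{-1}XZ^{-1}}s_1$ \ $(0)$\\
&&$e_2\xrightarrow{XZ^{-2}}s_2$ \ $(0)$&$e_1\xrightarrow{Y^{-1}XZ^{-1}}s_2$ \ $(0)$\\\hline
\end{tabular}
\caption{Exterior paths of length at most 3 for the pattern $\mathcal P_2$, up to inversion.}\label{tab:B}
\end{table}

A longer exterior path can violate \eqref{eq:ext} only if it has length 4 and both of its ends have weight 1. This does not happen:
\begin{itemize}
\item If $v=(1,3)$ or $(1,4)$, it would run from $s_3$ to $s_1$ and begin with $X$. This gives a 7-cycle containing both $X$ and $Z^{\pm3}$, contrary to \eqref{eq:short}.
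\item If $v=(1,-3)$, it would run from $s_2$ to $s_3$ with label $ZXY^{\pm1}X$. Then $(3,0)$ or $(3,2)$ would lie in $\Lambda$.
\item If $v=(2,2)$, it would run from $e_3$ to $s_3$ with label $Y^2XZ$ or $YXZ^2$. Then $(1,2)$ or $(2,1)$ would lie in $\Lambda$.
\end{itemize}
Hence Proposition~\ref{prop:pattern} applies in all of these cases.

\subsection{The case $v=(2,3)$}

Here every cycle has length at least 7. We take all weights to be zero, so we need a pattern with no exterior path of length at most 2.

If $3\mid n$, then $2A\equiv 3B$ gives $3\mid A$, so $N=n/p\geq 3$. Use the pattern $\mathcal P_1$ of Section~\ref{sec:A}; each $R^+$ again embeds. For the runs that are paths, the inner paths have length at most 4, so the exterior paths have length at least 3. For the circuits, the exterior paths have length at least $\min\{N,5\}\geq 3$, as in the last row of Table~\ref{tab:A}.

If $3\nmid n$, use all shifts of the following paths, with the stated multiplicities.
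\[
\begin{array}{l|l|c}
\text{label}&\text{vertices}&\text{multiplicity}\\\hline
Z^5&s^3,s^{13},s^{13},s^{13},s^{13},s^1&1\\
Y^2&e^2,e^{23},e^3&2\\
XZX&e^1,s^{23},s^{12},e^1&1\\
XYX&s^2,e^{12},e^{13},s^2&2\\
ZXY^{-1}&s^3,s^{12},e^{13},e^2&2\\
Z^{-1}XY&s^1,s^{23},e^{12},e^3&1
\end{array}
\]
The types $s^1,s^2,s^3,s^{23},s^{13},s^{12}$ occur $2,4,3,2,4,3$ times respectively, and so do $e^{23},e^{13},e^{12},e^1,e^2,e^3$. So this is a pattern.

For the last five runs, $R^+$ has diameter at most 5 and so embeds. An exterior path of length at most 2 would give a 7-cycle containing one of the four runs of length 3. By \eqref{eq:short} there is no such cycle.

For the run $Z^5$, an exterior path of length at most 2, or a failure of $R^+$ to embed, would give a cycle consisting of $Z^{\pm j}$ with $j\leq 5$ and at most four further edges. By Lemma~\ref{lem:cycles} there would be a non-zero $(a,b)\in\Lambda$ such that either $b=0$ and $|a|\leq 9$, or $1\leq|b|\leq 2$ and $|a|+|b|\leq 7$. Now $n$ divides the determinant $3a-2b$. In the first case this gives $n\mid a$, and in the second $0<|3a-2b|\leq 20$. Both contradict $n\geq 22$.

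So Proposition~\ref{prop:pattern} applies, and Theorem~\ref{thm:B} is proved.\qed

\section{The proof of Theorem~\ref{thm:C}}\label{sec:C}

Let $E=\pres{t,y}{tyt^2=y^2}$. Substituting $x_i=t^ix_0t^{-i}$ and $y=x_0t^3$ identifies the shift extension $H(n,3)\rtimes\Z_n$ with $E/\langle\!\langle t^n\rangle\!\rangle$. The group $E$ is the torsion-free hyperbolic group studied by Brady and Crisp \cite{BC}. The homomorphism $E\to\Z$ with $t\mapsto1$ and $y\mapsto 3$ shows that $\langle t\rangle$ is maximal cyclic, and hence malnormal.

Let $\Sigma$ be the presentation complex of $E$, with its face made a regular Euclidean hexagon. Its vertex link is the complete graph on four vertices. So $\widetilde\Sigma$ is CAT(0), and each edge lies in three hexagons.

The three segments joining midpoints of opposite sides of the hexagon are the edges of a trivalent graph $W$ immersed in $\Sigma$. Reduced paths in $W$ map to local geodesics. The lifts of $\widetilde W$ are therefore convex trees separating $\widetilde\Sigma$; these are the \emph{walls} of \cite{Wise04}. A wall may be stabilised by a power of $t$, which prevents us from using Theorem~\ref{thm:FW} directly. We remove this difficulty by bending the walls. A related bending of hyperplanes is used by Fioravanti and Hagen \cite{FH}.

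\begin{lemma}\label{lem:rays}
Let $r_1,r_2$ be geodesic rays, each contained in a wall, that leave the centre $o$ of a hexagon at angle $2\pi/3$. Then their endpoints are not the two fixed points of a conjugate of $t$.
\end{lemma}

\begin{proof}
Suppose that they are the fixed points of the conjugate $t'$. Let $S$ be the union of the lines parallel to an axis of $t'$; it is closed and convex. If $o\in S$, then both rays lie on the parallel line through $o$, and their angle is $\pi$. So $o\notin S$.

The ray $r_i$ stays near the axis, and only finitely many walls meet any bounded set. Hence the wall containing $r_i$ is stabilised by a non-trivial power of $t'$. This power has an axis $\ell_i\subset S$ in the wall, which $r_i$ eventually joins. It does so at the midpoint $z_i$ of an edge, arriving through the one hexagon at $z_i$ that $\ell_i$ does not cross.

Lines parallel and close to $\ell_i$ do not enter this third hexagon. So the segment $[z_i,o]$ makes an angle of at least $\pi/2$ with every direction of $S$ at $z_i$, and $z_i$ is the nearest point of $S$ to $o$. Thus $z_1=z_2$, and the angle between the rays is $0$, a contradiction.
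\end{proof}

\begin{lemma}\label{lem:avoid}
The group $E$ acts freely and cocompactly on a CAT(0) cube complex in which no non-trivial power of $t$ stabilises a hyperplane.
\end{lemma}

\begin{proof}
Call a line in a wall \emph{exceptional} if it is parallel to an axis of a conjugate of $t$. As above, an exceptional line is invariant under a non-trivial power of that conjugate. The union of the lines parallel to an axis of $t$ is $\langle t\rangle$-cocompact, and each wall contains at most one of them. So the exceptional lines are the lifts of finitely many reduced closed paths in $W$. Let $c$ be their total length.

Fix a large integer $R$, and take a finite cover $W'$ of $W$ with girth $L$ much larger than $R$. Consider the closed paths in $W'$ that cover the paths just found. Each contains at least $L$ distinct edges, and each edge of $W'$ lies in at most $c$ of them.

If the vertices of a graph of maximum degree $\Delta$ are partitioned into classes of size at least $25\Delta$, then some independent set meets every class \cite{Alon}. Apply this to the pairs consisting of one of our closed paths and an edge on it, two pairs being adjacent when their edges are within distance $R$. For large $L$ we can thereby \emph{mark} one edge on each of the closed paths, with marked edges more than $R$ apart.

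The proportion of marked edges is at most $c/L$. So for large $L$ we can also mark a partner for each marked edge, lying over a different edge of $W$, while keeping the same spacing. There will still be, over each edge of $W$, an edge of $W'$ more than $R$ from all marked edges.

Two partners cross at the centre of the hexagon. Cut both there, and rejoin the four halves to form two bent edges, each with angle $2\pi/3$. Do this for every pair. We call the lifts to $\widetilde\Sigma$ of the universal covers of the resulting components \emph{bent walls}.

A reduced path in a bent wall is a broken geodesic whose angles are $2\pi/3$ and whose bends are more than $R$ apart. Its subpaths of length $R$ are $(2,0)$-quasigeodesics. Since $\widetilde\Sigma$ is hyperbolic, for large $R$ the whole path is an embedded quasigeodesic with constants independent of $R$. Thus the bent walls are uniformly quasiconvex embedded trees with cocompact stabilisers, and, like tracks, they separate $\widetilde\Sigma$.

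We claim that for large $R$ no non-trivial power of a conjugate $t'$ of $t$ stabilises a bent wall. Such a power would have an invariant line in the bent wall. This line has a bend, since otherwise it would be exceptional and would avoid the marked edges. The bend lies within a uniform distance of an axis of $t'$. If this happened for arbitrarily large $R$, we could translate the bends to a fixed centre $o$. Only finitely many $t'$ would then be possible, and a subsequence of the lines would converge to two rays contradicting Lemma~\ref{lem:rays}. This proves the claim.

Finally, let $\lambda$ be any geodesic line in $\widetilde\Sigma$. The complement of the union of the walls has bounded components, so $\lambda$ meets a wall. If it runs along a wall, then it passes through the centre of a hexagon and crosses another wall there. In any case $\lambda$ crosses some wall $U$ transversally at a point $x$. By convexity, its distance from $U$ grows at least linearly in both directions from $x$.

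By construction some bent wall agrees with $U$ near $x$, on a ball whose radius tends to infinity with $R$. By uniform quasiconvexity, for large $R$ the line $\lambda$ does not meet this bent wall again and has no endpoint in its limit set. So the bent wall separates the endpoints of $\lambda$. The lemma follows from Theorem~\ref{thm:BW}, applied to the side-preserving stabilisers of the bent walls with $R$ large. The action is free because $E$ is torsion-free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\widetilde C$ be the cube complex of Lemma~\ref{lem:avoid}. After subdivision, $t$ has a combinatorial axis \cite{Hag07}, whose convex hull $\widetilde Q$ is $\langle t\rangle$-cocompact \cite{Hag08}.

Since $\langle t\rangle$ is malnormal, distinct translates of $\widetilde Q$ have uniformly bounded intersections. Only finitely many $\langle t\rangle$-orbits of hyperplanes have carriers meeting $\widetilde Q$. If one of these carriers met $\widetilde Q$ in an unbounded set, then by local finiteness a non-trivial power of $t$ would stabilise its hyperplane. So these intersections are uniformly bounded too.

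Put $Q=\widetilde Q/\langle t^n\rangle$ and $C=\widetilde C/E$. Then $Q$ deformation retracts to the image of the axis, and its systole tends to infinity with $n$. Each hyperplane $U$ of $\widetilde Q$ crosses the axis exactly once. So for large $n$ its carrier embeds in $Q$, and its complement in $Q$ is homeomorphic to the convex region between $U$ and $t^nU$.

Thus Theorem~\ref{thm:FW} applies for all large $n$, and $E/\langle\!\langle t^n\rangle\!\rangle$ acts properly and cocompactly on a CAT(0) cube complex. So does its finite index subgroup $H(n,3)$. This group is hyperbolic by Theorem~\ref{thm:CW}, so it is virtually special by Agol's theorem.
\end{proof}

\end{document}
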